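\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.4cm]{geometry}

\title{Homotopy classification of index pairings\\ with real symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\FM}{{\mathbb F}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\UM}{{\mathbb U}}
\newcommand{\XM}{{\mathbb X}}
\newcommand{\YM}{{\mathbb Y}}
\newcommand{\KM}{{\mathbb K}}
\newcommand{\DM}{{\mathbb D}}
\newcommand{\LM}{{\mathbb L}}
\newcommand{\VM}{{\mathbb V}}
\newcommand{\IM}{{\mathbb I}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ll}{{\cal L}}
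\newcommand{\Vv}{{\cal V}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\sU}{{\sf Un}}
\newcommand{\sR}{{\sf Re}}
\newcommand{\sS}{{\sf Sy}}
\newcommand{\sL}{{\sf La}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\vspace{.2cm}}

\begin{document}
\maketitle

\begin{abstract}
Gro{\ss}mann and Schulz-Baldes determined which index is carried by a pairing of a projection with a unitary, for $32$ combinations of real symmetries. Here the homotopy type of the space of all such pairings is computed in each of the $32$ cases. The Hilbert space is any separable one, the symmetry operators are arbitrary, and no commutator is assumed to be compact. Generically the space contains an Atiyah--Singer classifying space whose components are labelled by the index. In $26$ cases this is all. In the other six there are four or eight further pieces, and the index is not a complete invariant. It is also shown that an unstable $\ZM_2$-index can be removed without enlarging the Hilbert space, with exactly one exception.
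\end{abstract}

\section{Introduction}

A projection $P$ and a unitary $F$ form an index pairing if
$$
T\;=\;PFP\,+\,\one-P
$$
is a Fredholm operator. In \cite[Theorem~1]{GS}, real symmetries are imposed on $P$ and $F$ in $32$ ways, and it is shown in which of $\ZM$, $2\ZM$, $\ZM_2$ or $0$ the index then lies. That paper leaves three questions open:

\vspace{.2cm}

\noindent $\bullet$ Are two pairings with the same index homotopic within their symmetry class?

\vspace{.1cm}

\noindent $\bullet$ Are all $32$ classes governed by the classifying spaces of Atiyah and Singer \cite{AS}?

\vspace{.1cm}

\noindent $\bullet$ For the entries $0$, can $\dim\Ker(T)$ be made even without enlarging the Hilbert space?

\vspace{.2cm}

\noindent The present work answers all three by computing the homotopy type of the space of pairings.

\vspace{.2cm}

One class already shows the difficulty. Let $P$ and $F$ be operators on a real Hilbert space. If nothing else is required and $P$ has infinite rank and corank, the Noether index classifies the pairings. The hypotheses of \cite{GS}, however, involve two commuting involutions $S$ and $\Sigma$ with $[S,F]=0$ and $[\Sigma,P]=0$. Each of them constrains only one member of the pair, so neither can be reduced out. Generically, the space of pairings then turns out to consist of one copy of $\ZM\times BO$ and eight copies of $(\ZM\times BO)^2$. The pairings in these eight copies will be called rigid. They cannot be deformed into pairings with compact commutator $[P,F]$.

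\vspace{.2cm}

Earlier homotopy classifications concern symmetries shared by both operators. For a fixed projection, the components of the space of essentially commuting unitaries were found by Carey, Hurst and O'Brien \cite{CHO} and, with an anti-unitary symmetry, by Chung and Shapiro \cite{CS1}. The latter authors have since proved completeness of the strong invariants for spherically local, bulk-non-trivial insulators in all dimensions \cite{CS3}. Fredholm pairs of Lagrangian subspaces and of complex structures are studied in \cite{EP,CPS,BCLR,BCDR}, and \cite{DS} gives flow and Pfaffian formulas for the pairings of \cite{GS}. Proposition~\ref{prop-relaxed} below, in which $S$ and $\Sigma$ play no role, belongs to this circle of results and is essentially known. What is new is the passage to the actual hypotheses of \cite{GS}, including the rigid pairings.

\vspace{.2cm}

The proof borrows Voiculescu's theorem, Cuntz's exchange of summands from the $K$-theory of free products \cite{Cun}, and an argument familiar from the contractibility of the Ran space \cite{BD}. Section~\ref{sec-results} states the results, and Sections~\ref{sec-proof} and~\ref{sec-vanish} prove them. The pairings of two projections or of two unitaries in \cite[Sections~2.3 and~2.4]{GS} are not treated.

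\section{Spaces of index pairings with symmetries}
\label{sec-results}

\subsection{Symmetries and classifying spaces}
\label{sec-setup}

Let $\Hh$ be a separable complex Hilbert space with complex conjugation $\Cc$, and $\overline{A}=\Cc A\Cc$. All spaces of operators carry the norm topology. A dot denotes the class in the Calkin algebra, and $A\doteq B$ means that $A-B$ is compact. A symmetry operator is a real unitary with square $\one$ (even) or $-\one$ (odd) whose eigenspaces have equal dimension; $\pm\one$ are allowed.

Fix $j\in\{0,\ldots,7\}$, $d\in\{2,4,6,8\}$ and commuting symmetry operators $S$, $\Sigma$ and, for odd $j$, $\widehat{S}$. The relations of \cite[Theorem~1]{GS} are
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$j$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\hline
$S^*\overline{P}S$ & $P$ & $P$ & $\one-P$ & $P$ & $P$ & $P$ & $\one-P$ & $P$\\
$S^2$ & $\one$ & $\one$ & $\one$ & $-\one$ & $-\one$ & $-\one$ & $-\one$ & $\one$\\
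$\widehat{S}^2$ & & $\one$ & & $\one$ & & $-\one$ & & $-\one$\\
\hline
\end{tabular}

\vspace{.2cm}

\begin{tabular}{|c||c|c|c|c|}
\hline
$d$ & $2$ & $4$ & $6$ & $8$\\
\hline
$\Sigma^*\overline{F}\Sigma$ & $F^*$ & $F$ & $F^*$ & $F$\\
$\Sigma^2$ & $\one$ & $-\one$ & $-\one$ & $\one$\\
\hline
\end{tabular}
\end{center}
together with $[\Sigma,P]=[S,F]=0$ and, for odd $j$, $\widehat{S}^*\overline{P}\widehat{S}=\one-P$ and $[\widehat{S},F]=0$. (For $j=3,7$ the names of $S$ and $\widehat{S}$ have been exchanged.) Set $Q=2P-\one$ and $\Theta=S\Sigma\Cc$. Set $R=S\widehat{S}$ for odd $j$ and $R=\one$ for even $j$. Then $\Theta,R,\Sigma,S$ commute, and the relations become
\begin{align}
&\Theta Q\Theta^{-1}=\pm Q\;, && RQ=(-1)^jQR\;, && [\Sigma,Q]=0\;,\label{eq-P}\\
&\Theta F\Theta^{-1}=F\;\mbox{ or }\;F^*\;, && [R,F]=0\;, && [S,F]=0\;.\label{eq-F}
\end{align}
The minus sign in the first relation occurs for $j=2,6$. The unitary $F$ is called real for $d=4,8$ and symmetric for $d=2,6$. Let $\PM$ and $\UM$ be the spaces of projections and unitaries satisfying \eqref{eq-P} and \eqref{eq-F}. Fix a component $\PM_0$ of $\PM$. The object to be classified is
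$$
\XM_0\;=\;\{(P,F)\in\PM_0\times\UM\;|\;T\mbox{ is Fredholm}\}\;.
$$

The spaces $\PM_0$ and $\UM$ themselves are elementary. A representation of a finite group by unitary and anti-unitary operators is determined up to equivalence by its restriction to the unitary subgroup. Its automorphism group is a product of groups ${\rm O}$, ${\rm U}$, ${\rm Sp}$, each of which is contractible in infinite dimension \cite{Kui}. Hence $\UM$ has one factor ${\rm O}$, ${\rm U}$, ${\rm Sp}$, ${\rm U/O}$ or ${\rm U/Sp}$ for each $\Theta$-orbit of joint eigenspaces of $R$ and $S$, and this factor is contractible if the eigenspace is infinite dimensional. Likewise $\PM_0$ has one homogeneous factor for each $\Theta$-orbit of eigenspaces of $\Sigma$. It is contractible unless $P$ or $\one-P$ has finite positive rank there.

Let $\FM$ be the space of complex Fredholm operators, and $\FM_*$ the space of self-adjoint ones with essential spectrum on both sides of $0$. The real classifying spaces $\FM_i$, $i\in\ZM/8\ZM$, are the following subspaces:
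\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$A\in\FM$} & \multicolumn{2}{c|}{$A\in\FM_*$}\\
$\Theta A\Theta^{-1}$ & $A$ & $A^*$ & $-A$ & $A$\\
\hline
$\Theta^2=\one$ & $\FM_8$ & $\FM_6$ & $\FM_1$ & $\FM_7$\\
$\Theta^2=-\one$ & $\FM_4$ & $\FM_2$ & $\FM_5$ & $\FM_3$\\
\hline
\end{tabular}
\end{center}
By \cite{AS}, $\FM_{i+1}\simeq\Omega\FM_i$ and $\FM_*\simeq\Omega\FM$. For compact $B$ one has $[B,\FM_i]=KO^{-i}(B)$, where addition is the direct sum and invertible families represent $0$. The group $\pi_0(\FM_i)$ is $\ZM_2$ for $i=1,2$, it is $2\ZM$ for $i=4$ and $\ZM$ for $i=8$, and it vanishes otherwise.

The entry $(j,d)$ of \cite[Theorem~1]{GS} is $\pi_0(\FM_{j-d})$. {\it The index} of a pairing will mean $\Ind(T)$ for the entries $\ZM$ and $2\ZM$, $\Ind_2(T)=\dim\Ker(T)\bmod 2$ for the entries $\ZM_2$, and $0$ otherwise. By that theorem it is a homotopy invariant.

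\subsection{The classification}

Write $G=PT^{-1}P$. If $T$ is only Fredholm, $T^{-1}$ stands for an inverse modulo compact operators.

\begin{defini}
\label{def-rigid}
Let $j$ be even and $S\neq\pm\one$. An orientation is a labelling $E_+,E_-$ of the two spectral projections of $S$. A pairing is triangular for this orientation if $E_-GE_+$ is compact. The projection $P$ is locked if on no eigenspace of $\Sigma$ one of the operators $P-E_\pm$ has both $1$ and $-1$ in its essential spectrum. A pairing is rigid if it is triangular for some orientation, $P$ is locked, and $[P,S]$ is not compact. For odd $j$ or $S=\pm\one$ no pairing is rigid.
\end{defini}

A pairing with compact $[P,F]$ is never rigid. Indeed, then $G\doteq PF^*$, and triangularity makes $[P,S]$ compact.

For $A=S$ or $A=Q$, let $\delta(A)\in\{0,1,2\}$ be the number of antipodal pairs $\{(a,\sigma),(-a,-\sigma)\}$ of joint eigenvalues of $A$ and $\Sigma$ which both have infinite multiplicity. Thus $\delta(A)=2$ means that there are four infinite dimensional joint eigenspaces. Put $m=m_a+m_b$, where
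\begin{align*}
m_a&=\delta(S)\quad\mbox{if }\delta(Q)=2\mbox{ and }(j,d)\in\{(0,8),(2,2),(4,6),(6,4)\}\;,\\
m_b&=\delta(Q)\quad\mbox{if }\delta(S)=2\mbox{ and }(j,d)\in\{(0,8),(2,6),(4,2),(6,4)\}\;,
\end{align*}
and each is $0$ otherwise. Finally set
$$
\DM\;=\;\left\{\begin{array}{ll}
\FM_{j-d}\times\FM_{j-d}\;, & j=0,2\;,\mbox{ or $j$ odd and }d=2,8\;,\\
\FM\;, & j=4,6\;,\\
\FM_*\;, & j\mbox{ odd and }d=4,6\;.
\end{array}\right.
$$

\begin{theo}
\label{theo-main}
There is a homotopy equivalence $\XM_0\simeq\PM_0\times\UM\times\KM$, with $\KM$ as follows.
\begin{enumerate}[{\rm (i)}]
\item If $Q$ is, modulo compact operators, both a function of $\Sigma$ and a function of $S$, then $\KM$ is a point.
\item Suppose that either $\delta(Q)=2$ and $\Sigma\doteq\pm S$ or $\Sigma\doteq\pm\widehat{S}$, or that $\delta(S)=2$ and $Q\doteq c\,\Sigma$ for some $c\in\CM$. Then $\KM=\DM$.
\item In all other cases $\KM$ is the disjoint union of $\FM_{j-d}$ and $2m$ copies of $\DM$. The copies of $\DM$ correspond to the rigid pairings. Two non-rigid pairings in $\XM_0$ are homotopic if and only if they have the same index and their unitaries are homotopic in $\UM$.
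\end{enumerate}
\end{theo}

The case distinction depends only on $\PM_0$. In case (iii), $\UM$ is connected unless $(j,d)=(1,8)$ and $S,\widehat{S}$ have a joint eigenspace of finite positive dimension.

Consider the generic situation, in which the symmetry operators are non-scalar and all possible joint eigenspaces of $(R,\Sigma,S)$ and of $(\Sigma,Q)$ are infinite dimensional. Then $\XM_0\simeq\FM_{j-d}$ for odd $j$. For even $j$ the set $\pi_0(\XM_0)$ is as follows, with $[n]=\{1,\ldots,n\}$:
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $d=2$ & $d=4$ & $d=6$ & $d=8$\\
\hline\hline
$j=0$ & $0$ & $2\ZM$ & $\ZM_2$ & $\ZM\sqcup([8]\times\ZM^2)$\\
$j=2$ & $\ZM\sqcup([4]\times\ZM^2)$ & $0$ & $2\ZM\sqcup([4]\times(2\ZM)^2)$ & $\ZM_2$\\
$j=4$ & $\ZM_2\sqcup([4]\times\ZM)$ & $\ZM$ & $0\sqcup([4]\times\ZM)$ & $2\ZM$\\
$j=6$ & $2\ZM$ & $\ZM_2\sqcup([8]\times\ZM)$ & $\ZM$ & $0$\\
\hline
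\end{tabular}
\end{center}

\noindent{\bf Example.} Let $V$ be the left shift on $\ell^2(\ZM)$ and $X$ the position operator. On $\ell^2(\ZM)\otimes\CM^2$ set
$$
S=\sigma_3\;,\quad \Sigma=2\chi(X\geq0)-\one\;,\quad F=\diag(V,V^*)\;,\quad P=\chi(X>0)+\chi(X=0)\,\tfrac{1}{2}(\one+\sigma_1)\;,
$$
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Take the direct sum of infinitely many copies. This is a pairing of type $(0,8)$. By Lemma~\ref{lem-triang} below, $T$ is invertible and the pairing is rigid. So it has index $0$, but it is not homotopic to $(P,\one)$. \hfill$\diamond$

\vspace{.2cm}

For the entries $0$, the theorem in \cite{GS} provides a path to a pairing with $\Ind_2(T)=0$ in an enlarged Hilbert space. In \cite[Section~2.2.5]{GS} the enlargement is suspected to be unnecessary. This is true with one exception.

\begin{theo}
\label{theo-vanish}
Let $\pi_0(\FM_{j-d})=0$. Every pairing is homotopic in $\XM_0$ to one with $\Ind_2(T)=0$, unless $(j,d)=(4,6)$ and $S=\pm\Sigma$. In that case $\Ind_2(T)$ is a homotopy invariant, and it takes both values if $P$ has infinite rank and corank.
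\end{theo}

\section{Proof of the classification}
\label{sec-proof}

In finite dimension $\XM_0=\PM_0\times\UM$, so let $\dim\Hh=\infty$. Then the joint eigenspaces of $R$ and $\Sigma$ are infinite dimensional. The spaces to be compared have the homotopy type of CW complexes \cite{Pal}, so it suffices to establish weak equivalences. Writing $T^*T$ and $TT^*$ in terms of the blocks of $F$ shows
\begin{equation}
\label{eq-comm}
T\mbox{ invertible}\;\Longleftrightarrow\;\|[P,F]\|<1\;,\qquad
T\mbox{ Fredholm}\;\Longleftrightarrow\;\|[\dot P,\dot F]\|<1\;.
\end{equation}
Let $\UM'$ and $\XM_0'$ be defined like $\UM$ and $\XM_0$, but without the relation $[S,F]=0$. The space $\UM'$ is contractible. Let $\XM_0^\circ\subset\XM_0$ be the set of non-rigid pairings.

\subsection{Reduction to ample symmetries}
\label{sec-ample}

Call the data {\it ample} if all joint eigenspaces of $(R,\Sigma,S)$ and of $(\Sigma,Q)$ have dimension $0$ or $\infty$. Then $\PM_0$ and $\UM$ are contractible.

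In general, write $\PM_0=\PM^f\times\PM^\infty$ and $\UM=\UM^f\times\UM^\infty$. Here $\PM^f$ collects the factors on which $P$ or $\one-P$ has finite rank, and $\UM^f$ those acting on finite dimensional spaces. These factors do not affect $(\dot P,\dot F)$. Therefore
$$
\XM_0\;=\;\PM^f\times\UM^f\times\KM\;,\qquad \KM\subset\PM^\infty\times\UM^\infty\;,
$$
and $\PM^\infty$ and $\UM^\infty$ are contractible. Nothing changes in $\KM$ if $P$ is replaced by $0$ or $\one$ on the factors in $\PM^f$.

Let $\dot\UM$ be the space of unitaries in the Calkin algebra satisfying \eqref{eq-F}. The map $\UM^\infty\to\dot\UM$ is a fibre bundle over the component of $\one$. This follows, as in \cite{AS}, by lifting elements close to $\one$ of the transitively acting group. Hence $\KM$ is a homotopy fibre of the map
$$
\{(P,f)\in\PM^\infty\times\dot\UM\;|\;\|[\dot P,f]\|<1\}\;\longrightarrow\;\dot\UM\;.
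$$
The same description holds for $\UM'$, compatibly with the inclusion. So, up to homotopy, the space $\KM$, its rigid part and its map to $\XM_0'$ depend on $S$ only through $\dot S$. On each joint eigenspace of $R$ and $\Sigma$ where $S$ is scalar modulo compact operators, replace $S$ by this scalar. The resulting data are ample.

From now on the data are ample. It has to be shown that $\XM_0\simeq\KM$ with $\KM$ as in Theorem~\ref{theo-main}, and that in case (iii) the inclusion $\XM_0^\circ\to\XM_0'$ is a weak equivalence. The last claim of (iii) then follows by first making the components in $\PM^f\times\UM^f$ agree and then applying Proposition~\ref{prop-relaxed}.

\subsection{Pairings with shared symmetries only}

\begin{proposi}
\label{prop-relaxed}
Let $P$ have infinite rank and corank, and let $\YM(P)=\{F\in\UM'\,|\,T\mbox{ is Fredholm}\}$. Then $\YM(P)\simeq\FM_{j-d}$, and the index labels its components. If the relations involving $\Theta$ are dropped, then $\YM(P)\simeq\FM$ for even $j$ and $\YM(P)\simeq\FM_*$ for odd $j$. The map $F\mapsto F\oplus\one$ from $\YM(P)$ to $\YM(P\oplus P')$ is a weak equivalence.
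\end{proposi}

As $\XM_0'\to\PM_0$ is a fibre bundle with fibre $\YM(P)$, it follows that $\XM_0'\simeq\FM_{j-d}$ for such $P$.

\vspace{.2cm}

\pf Let $q=\dot Q$ and $f\in\dot\UM'$. The Fredholm condition \eqref{eq-comm} says that $-1$ is not in the spectrum of $w=f^*qfq$. The path $f_t=fw^t$, $t\in[0,\frac12]$, stays in $\dot\UM'$ and satisfies $f_t^*qf_tq=w^{1-2t}$. It retracts the Fredholm set onto the set of $f$ commuting with $q$. Hence $\YM(P)$ is the homotopy fibre of the inclusion of this commutant into $\dot\UM'$.

Let $\sU$ be the unitary group of the Calkin algebra. Let $\sR$ and $\sS$ be its real and symmetric elements, and $\sL$ its self-adjoint elements anti-commuting with $\Theta$. Put $k=0$ if $\Theta^2=\one$ and $k=4$ otherwise. By \cite{AS}, $\sU\simeq\FM$, $\sR\simeq\FM_k$, $\sS\simeq\FM_{k-2}$ and $\sL\simeq\FM_{k+1}$. A prime indicates the opposite sign of $\Theta^2$. The inclusions and their homotopy fibres are claimed to be
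\begin{center}
\begin{tabular}{|c||c|c||c|c|}
\hline
$j$ & $F$ real & fibre & $F$ symmetric & fibre\\
\hline
$0,4$ & $\sR\times\sR\to\sR$ & $\sR$ & $\sS\times\sS\to\sS$ & $\sS$\\
$1,5$ & $\sR\to\sR\times\sR$ & $\Omega\,\sR$ & $\sS\to\sS\times\sS$ & $\Omega\,\sS$\\
$2,6$ & $\sU\to\sR$ & $\Omega\,\sL$ & $\sU\to\sS$ & $\sR$\\
$3,7$ & $\sR\to\sU$ & $\Omega\,\sS$ & $\sS\to\sU$ & $\Omega\,\sR'$\\
\hline
\end{tabular}
\end{center}
In each case the listed fibre is $\FM_{j-d}$.

In the first row the map is the direct sum. Since $(a,b)\mapsto(a,a\oplus b)$ is a weak equivalence, the fibre is the first factor, and the equivalence is $F\mapsto T$. In the second row, $Q$ identifies the two eigenspaces of $R$ and the map is the diagonal. These two arguments also give the statement without $\Theta$.

In the third row the commutant is parametrized by $a=\dot P f\dot P$. For real $F$ it is the stabilizer of $q$ under the action of $\sR$ on $\sL$. For symmetric $F$ the map is the composition of the equivalence $a\mapsto a\oplus\one$ with the orbit map $g\mapsto g\,\Theta g^*\Theta^{-1}$, whose fibre is $\sR$. The components of this fibre are labelled by $\Ind(a)=\Ind(T)$.

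In the last row, $F$ is determined by its restriction $F_1$ to one eigenspace of $R$, and $F_1$ is arbitrary. It commutes with $Q$ exactly if $F_1$ is real, respectively symmetric, for $\Theta_1=Q\Theta$. In the real case, $\sR$ is the stabilizer of $\one$ under the action of $\sU$ on $\sS$. In the symmetric case, double the space and use $\Theta_1\otimes\imath\sigma_2$. For $f\in\sS$ the path
$$
g_t\;=\;\begin{pmatrix}\cos t & -f\sin t\\ f^*\sin t & \cos t\end{pmatrix}\;,\qquad t\in[0,\tfrac{\pi}{2}]\;,
$$
lies in $\sR'$. The map sending $f$ to the path $g_t\sigma_3g_t^*$ is the equivalence of \cite{AS} from $\sS$ to the space of paths in $\sL'$ joining $\sigma_3$ to $-\sigma_3$. The fibre of the orbit map $\sR'\to\sL'$ over $-\sigma_3$ is a copy of $\sU$, parametrized by the upper right entry. Hence $f\mapsto(g_t)$ is an equivalence onto the space of paths in $\sR'$ from $\one$ to this copy of $\sU$. The endpoint map is a fibration with fibre $\Omega\,\sR'$, and it corresponds to the inclusion $\sS\to\sU$.

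The integer entries, $(0,6)$ and $(4,2)$ have now been matched with the index. For the other $\ZM_2$-entries there are two components, so one example with $\Ind_2(T)=1$ suffices. For $(1,8)$, $(5,4)$, $(2,8)$ and $(6,4)$ take $F=\one-2|\xi\rangle\langle\xi|$, where $\xi=\Theta\xi$ is a unit eigenvector of $R$. Then $\|P\xi\|^2=\frac12$, so $\dim\Ker(T)=1$. For $(3,2)$ and $(7,6)$, the kernel of $T$ has the dimension of $\Ker(\Xi-\Xi^{-1})$, where $\Xi=F_1\Theta_1$ is an arbitrary anti-unitary. Take $\Xi^2=\one$ on a line and $\Xi^2=-\one$ on its complement.

Finally, $F\mapsto F\oplus\one$ acts on all spaces in the table by adding an identity block, which is a weak equivalence. \eop

\subsection{Pairings with a conservation law}
\label{sec-split}

For even $j$, call the data {\it mixing} if $\Sigma$ has an eigenspace on which neither $S$ nor $Q$ is scalar. For odd $j$, call them mixing if some joint eigenspace of $R$ and $S$ meets every eigenspace of $\Sigma$. Mixing data fall under case (iii). This subsection proves Theorem~\ref{theo-main} for all other data.

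Let $j$ be odd. Then $\Sigma$ is a non-scalar function of $R$ and $S$, and it is non-scalar on both eigenspaces of $R$. Hence $\Sigma=\pm S$ or $\Sigma=\pm\widehat{S}$, which is case (ii). Now $P$ and $F$ both commute with $\Sigma$. Apply Proposition~\ref{prop-relaxed} on both eigenspaces of $\Sigma$ if it is even, and on one of them, without $\Theta$, if it is odd. This gives $\XM_0\simeq\DM$.

Let $j$ be even. Then every $P\in\PM_0$ commutes with $S$, and the unitaries commuting with $\Theta,\Sigma,S$ act transitively on $\PM_0$. Hence $\XM_0$ is equivalent to its fibre over one $P$. This fibre is a product over the $\Theta$-orbits of eigenspaces of $S$. A factor is contractible if $Q$ is scalar there, and otherwise it is given by Proposition~\ref{prop-relaxed}. Let $n$ be the number of eigenspaces of $S$ on which $Q$ is not scalar. Then $n=0$ is case (i), and $\XM_0$ is contractible.

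If $n=2$, then $\XM_0\simeq\DM$, and this is case (ii). Indeed, if $Q$ is a function of $\Sigma$, then $n=2$ means $Q=c\Sigma$ and $\delta(S)=2$. Otherwise $S$ equals a scalar $s$ on an eigenspace of $\Sigma$ where $Q$ is not scalar. Then $n=2$ means that $Q$ is not scalar on the other one either, and that $S=-s$ there.

If $n=1$, one is in case (iii) with $m=0$ and without rigid pairings. Either $S=\pm\one$ and $\XM_0=\XM_0'$, or $j=0$ and the inclusion $\XM_0\to\XM_0'$ is equivalent to $F\mapsto F\oplus\one$. In both cases it is a weak equivalence.

For the rest of Section~\ref{sec-proof} the data are ample and mixing.

\subsection{Rigid pairings}

Here $j$ is even. For an orientation, set
$$
\Hh_\pm=\Ran(E_\pm)\;,\qquad N_\pm=\Hh_\pm\cap\Ran(P)\;,\qquad M_\pm=\Hh_\pm\cap\Ker(P)\;.
$$
The spaces $N_\pm$ and $M_\mp$ are the eigenspaces of $P-E_\mp$ for the eigenvalues $1$ and $-1$. The rest of the spectrum of a difference of projections is symmetric about $0$ \cite{ASS}. Call $P$ {\it regular} if $E_-P$ and $E_-(\one-P)$ have closed range. Equivalently, $1$ and $-1$ are not accumulation points of the spectra of $P-E_\pm$.

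\begin{lemma}
\label{lem-triang}
Let $P$ be a projection and $F$ a unitary commuting with $E_\pm$, on any Hilbert space. Then $T$ is invertible with $E_-GE_+=0$ if and only if $P$ is regular and there are direct, not necessarily orthogonal, decompositions
\begin{equation}
\label{eq-triang}
\Hh_+\;=\;FN_+\dotplus M_+\;,\qquad \Hh_-\;=\;FM_-\dotplus N_-\;.
\end{equation}
On the set of such pairs, the projections onto $N_\pm$ and $M_\pm$ are norm continuous.
\end{lemma}

\pf The operator $T$ is invertible if and only if $\Hh=F\,\Ran(P)\dotplus\Ker(P)$. The associated idempotent is $\Pi=FG$, and $E_-GE_+=0$ says that $\Pi\Hh_+\subset\Hh_+$. In that case $\Pi|_{\Hh_+}$ has range $FN_+$ and kernel $M_+$, while $\Pi^*|_{\Hh_-}$ has range $N_-$ and kernel $FM_-$. This gives \eqref{eq-triang} and the continuity. The idempotent induced on $\Hh/\Hh_+$ has range $FE_-\Ran(P)$ and kernel $E_-\Ker(P)$, so $P$ is regular.

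Conversely, regularity gives $E_-\Ran(P)=\Hh_-\ominus M_-$ and $E_-\Ker(P)=\Hh_-\ominus N_-$. Taking orthogonal complements in the second decomposition yields $\Hh_-=E_-F\,\Ran(P)\dotplus E_-\Ker(P)$. Together with the first one, this shows that $\Pi$ exists and preserves $\Hh_+$. \eop

\begin{proposi}
\label{prop-rigid}
The rigid pairings form an open and closed subset of $\XM_0$, which is homotopy equivalent to $2m$ copies of $\DM$.
\end{proposi}

\pf Represent the Calkin algebra faithfully on a Hilbert space. The spaces $N_\pm$ and $M_\pm$, regularity and \eqref{eq-triang} now refer to $(\dot P,\dot F)$.

{\it Open and closed.} By the symmetry of the spectrum, $P$ is locked if and only if $\dot P$ is regular and no eigenspace of $\Sigma$ meets both $N_\pm$ and $M_\mp$, for either sign. Being locked is an open condition. The spectral gaps next to $\pm1$ are locally uniform on the locked set, so the four spaces vary continuously there.

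A locked $\dot P$ cannot commute with $\dot S$. For otherwise, on an eigenspace of $\Sigma$ where neither is scalar, the joint spectrum of $\dot Q$ and $\dot S$ would contain an antipodal pair. Thus for mixing data the last condition in Definition~\ref{def-rigid} is automatic.

Since \eqref{eq-triang} is stable under small changes of $F$ and of the four spaces, the rigid set is open. A limit of rigid pairings is triangular. By Lemma~\ref{lem-triang} it is regular and the four spaces converge, so it is locked. Hence the rigid set is closed.

\vspace{.1cm}

{\it Enumeration.} Consider a rigid pairing. Its orientation is unique, for otherwise $\dot G$, and hence $\dot P$, would commute with $\dot S$. Each of the four spaces is non-zero, since otherwise \eqref{eq-triang} would make $\Hh_+$ or $\Hh_-$ invariant under $\dot P$. So each lies in a single eigenspace of $\Sigma$, according to one of two kinds of pattern:
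\begin{enumerate}[(a)]
\item $N_+,M_+$ lie in one eigenspace and $N_-,M_-$ in the other. This requires $\delta(Q)=2$, and the pattern is one of the $\delta(S)$ antipodal pairs of $(S,\Sigma)$.
\item $N_+,N_-$ lie in one eigenspace and $M_+,M_-$ in the other. This requires $\delta(S)=2$, and the pattern is one of the $\delta(Q)$ antipodal pairs of $(Q,\Sigma)$.
\end{enumerate}
Orientation and pattern are locally constant, and both have to be compatible with $\Theta$. The orientation in \eqref{eq-triang} is reversed by $P\mapsto\one-P$, by $F\mapsto F^*$, and by conjugation with $\Theta$ if $S$ is odd. Hence $F$ must be real for $j=0,6$ and symmetric for $j=2,4$. A pattern of kind (a) is $\Theta$-invariant exactly if $S^2=\Sigma^2$. One of kind (b) is so exactly if $\Sigma$ is even for $j=0,4$ and odd for $j=2,6$. This leaves $m$ patterns, each with two orientations.

Fix one of these $2m$ choices, and let $\LM\subset\PM_0$ be the set of locked projections with this pattern. It remains to show that $\LM$ is contractible, and that the rigid pairings of this type form a fibre bundle over $\LM$ with fibre $\DM$.

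\vspace{.1cm}

{\it The base.} It suffices to work on one eigenspace $\Kk$ of $\Sigma$, ignoring $\Theta$ if $\Sigma$ is odd. In kind (a), let $\Kk_1,\Kk_2$ be the range and kernel of $P$ in $\Kk$, and let $\Jj$ be the eigenspace of $S$ in $\Kk$ not used by the pattern. In kind (b), let $\Kk_1,\Kk_2$ be the eigenspaces of $S$ in $\Kk$, and let $\Jj$ be the eigenspace of $P$ in $\Kk$ not used by the pattern. Then $\Kk_1$, $\Kk_2$ and $\Kk\ominus\Jj$ are infinite dimensional. The condition $P\in\LM$ says that both orthogonal projections $\Jj\to\Kk_i$ are semi-Fredholm of index $-\infty$. If $\Jj=0$ there is nothing to prove, so let $\dim\Jj=\infty$.

Define $\Jj$ and $\Kk_i$ by one reference projection $P\in\PM_0$. Let $\VM$ be the space of isometries $A:\Jj\to\Kk_1\oplus\Kk_2$ commuting with $\Theta$ whose components $A_1,A_2$ are semi-Fredholm of index $-\infty$. For a unitary $g$ commuting with $\Theta$, one has $gPg^*\in\LM$ if and only if $g^*|_\Jj\in\VM$ in kind (a), or $g|_\Jj\in\VM$ in kind (b). These maps on the group are fibre bundles with contractible fibres. Hence $\LM\simeq\VM$.

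The subspace $\VM_0\subset\VM$ on which both $\sqrt2A_i$ are isometries is a Stiefel manifold or a product of two, and it is contractible. Let $A_x$ be a compact family in $\VM$. Choose a $\Theta$-invariant $\Jj'\subset\Jj$ of finite codimension on which all $A_{x,i}$ are injective. The spaces $\Kk_i\ominus A_{x,i}\Jj'$ form an infinite dimensional Hilbert bundle, which by \cite{Kui} can be trivialized as $\Jj\otimes\ell^2$. This can be done compatibly with $\Theta$, which either exchanges $\Kk_1$ and $\Kk_2$ or is a real structure on each. Let $\sqrt2B_{x,i}$ be the embedding of the $n$th copy of $\Jj$. Then $B_x\in\VM_0$, and $B_{x,i}^*A_{x,i}$ has finite rank and is uniformly small for large $n$. So the polar part of $\cos(t)A_x+\sin(t)B_x$ is a homotopy in $\VM$ from $A$ to $B$. Thus $\VM$ is contractible.

\vspace{.1cm}

{\it The fibre.} For nearby $P,P'\in\LM$, the two quadruples of mutually orthogonal spaces are conjugate by a unitary close to $\one$ which commutes with $\Theta$ and $S$ and depends continuously on $P'$. Conjugating $F$ with a continuous lift of it gives local triviality. The fibre consists of those $F=F_+\oplus F_-\in\UM$ satisfying \eqref{eq-triang}. The projections onto $N_\pm$ and $M_\pm$ lift to projections of infinite rank and corank in $\Ran(E_\pm)$, which are real if $j=0$.

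For $j=0,4,6$, choose a unitary $W$, real if $j=0$, which maps the lift of $N_+$ onto the orthogonal complement of the lift of $M_+$. The first condition in \eqref{eq-triang} says that the compression of $W^*F_+$ to the lift of $N_+$ is Fredholm. For $j=4,6$, the unitary $F_+$ is otherwise arbitrary and determines $F_-$, and the second condition is the image of the first under $\Theta$. So the fibre is $\FM$ by Proposition~\ref{prop-relaxed}. For $j=0$, the real unitaries $F_\pm$ are independent and each contributes $\FM_{j-d}$.

For $j=2$ one has $N_+=\Theta M_+$, and $\Xi=F_+\Theta$ is an arbitrary anti-unitary with $\Xi^2=\Theta^2$. The first condition reads $\Hh_+=\Xi M_+\dotplus M_+$. This is also the description of $\YM(P)$, with $\Ker(P)$ in place of $M_+$. So again each of $F_\pm$ contributes $\FM_{j-d}$. \eop

\subsection{Splitting off a trivial pairing}

A {\it family} is a continuous map defined on a point or on a sphere $B$ of positive dimension, and $\sim$ denotes free homotopy. Consider pairings on another separable Hilbert space with its own operators $\Theta,R,\Sigma,S$. Call them {\it admissible} if their joint eigenvalues of $(R,\Sigma,S)$ and of $(\Sigma,Q)$ all occur for the given data.

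If $z$ is a family in $\XM_0$ and $y$ is admissible, then $z\oplus y$ can be identified with a family in $\XM_0$. The identification is unique up to homotopy by Section~\ref{sec-setup}. If $z$ is non-rigid, so is $z\oplus y$. Write $y^\infty$ for the sum of countably many copies of $y$. Write $o$ for a trivial pairing $(P,\one)\in\XM_0^\circ$. It is unique up to homotopy, and $o\oplus o\sim o$. The aim of this subsection is the following.

\begin{proposi}
\label{prop-absorb}
Every family $z$ in $\XM_0^\circ$ satisfies $z\sim z\oplus o$.
\end{proposi}

A {\it complex pairing} is one which satisfies \eqref{eq-P} and \eqref{eq-F} except for the relations involving $\Theta$.

\begin{lemma}
\label{lem-finite}
Let $(P,F)$ be a complex pairing with $\Ind(T)=0$. If $j$ is even, suppose that it is triangular for neither orientation. Let $\IM(P)$ be the set of unitaries $F'$ commuting with $R$ and $S$ such that $F'-F$ has finite rank and $PF'P$ is invertible on $\Ran(P)$. Then $\IM(P)$ is non-empty and path connected.
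\end{lemma}

\pf Two elements $F',F''\in\IM(P)$ lie on a torus
$$
F(\lambda)\;=\;F'\Big(\one+\sum_{l=1}^n(\lambda_l-1)\,|\xi_l\rangle\langle\xi_l|\Big)\;,\qquad|\lambda_l|=1\;,
$$
with orthonormal joint eigenvectors $\xi_l$ of $R$ and $S$. The determinant $\Delta(\lambda)$ of $(PF'P)^{-1}PF(\lambda)P$ has degree at most one in each $\lambda_l$. For any such polynomial, the subset $\{\Delta\neq0\}$ of the torus is connected, by induction on $n$. Indeed, write $\Delta=a+b\lambda_n$. The set projects openly onto $\{a\neq0\}\cup\{b\neq0\}$, and each fibre is a circle minus at most one point. Each of the two sets in this union is empty, or connected and dense. Hence $\IM(P)$ is path connected.

To see that it is non-empty, it suffices to find a finite rank operator $K$ commuting with $R$ and $S$ such that $P(F+K)P$ is invertible. For then $F^*K$ is supported on a finite dimensional invariant subspace. As above, invertibility is expressed by a non-zero polynomial on the commutant of $R$ and $S$ in this subspace, and such a polynomial cannot vanish on all unitaries of the commutant.

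Let $A$ be a Fredholm operator on $\Ran(P)$ with Moore--Penrose inverse $A^+$. For small $\epsilon$, the kernel of $A+\epsilon PLP$ is isomorphic to that of the Schur complement, which is the compression of
\begin{equation}
\label{eq-Schur}
\epsilon L-\epsilon^2LA^+L+\ldots
\end{equation}
to a map $\Ker(A)\to\Ker(A^*)$.

For odd $j$ take $A=PFP$. As $R$ exchanges $\Ran(P)$ and $\Ker(P)$, the operator $RF$ maps $\Ker(A)$ isometrically into $\Ker(A^*)$, hence onto it. So $K=\epsilon RF\pi$ works, where $\pi$ projects onto a finite dimensional subspace which contains $\Ker(A)$ and is invariant under $R$ and $S$.

For even $j$ choose $K$ such that $A=P(F+K)P$ has a kernel of minimal dimension. Suppose that there are unit vectors $v\in\Ker(A)$ and $w\in\Ker(A^*)$. By minimality, the compression of \eqref{eq-Schur} vanishes for every finite rank $L$ commuting with $S$. The first order gives $\langle w,Lv\rangle=0$ for all such $L$. Hence $v\in\Hh_+$ and $w\in\Hh_-$ for a suitable orientation. Now take $L=|\alpha\rangle\langle v|+|w\rangle\langle\beta|$ with $\alpha\in\Hh_+$ and $\beta\in\Hh_-$. The second order gives $\langle\beta,A^+\alpha\rangle=0$. Thus $E_-A^+E_+=0$. Since $A^+\doteq G$, the pairing is triangular, which is a contradiction. \eop

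\begin{lemma}
\label{lem-create}
Let $y\in\XM_0^\circ$ have invertible $T$ and be unitarily equivalent to $y^\infty$. Then $y\sim y'\oplus o$ for some admissible $y'$.
\end{lemma}

\pf {\it Step 1: removing $\Theta$.} For a complex pairing $x$, let $x^\Theta$ consist of $\pm\Theta Q\Theta^{-1}$ and of $\Theta F\Theta^{-1}$ or its adjoint, as in \eqref{eq-P} and \eqref{eq-F}. Then $x\oplus x^\Theta$ satisfies all relations for the anti-unitary $\Theta\otimes\sigma_1$. For $x=y$ it is unitarily equivalent to $y\oplus y$, hence to $y$. By \eqref{eq-comm}, a path $x_t$ of complex pairings with invertible $T$ which starts at $y$ therefore gives a path $(x_t\oplus x_t^\Theta)^\infty$ in $\XM_0$ which starts at $y$. So it suffices to find such a path whose endpoint has a direct summand with $F=\one$ on which all joint eigenvalues of $(R,\Sigma,S)$ and of $(\Sigma,Q)$ occur.

\vspace{.1cm}

{\it Step 2: removing triangularity.} Let $j$ be even and $y$ triangular. Because of the infinite multiplicity, relations modulo compact operators hold exactly. By Lemma~\ref{lem-triang}, $P$ is regular. As it is not locked, some eigenspace of $\Sigma$ contains unit vectors $v\in N_\pm$ and $u\in M_\mp$. Rotate $P$ by a small angle in the plane spanned by $v$ and $u$. Then $T$ stays invertible, and $N_\pm$ loses the vector $v$. By the continuity statement in Lemma~\ref{lem-triang}, the new pairing has $E_-GE_+\neq0$ for both orientations. Carrying out this rotation in infinitely many copies, one reaches a complex pairing $(P,F)$ which is triangular for neither orientation.

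\vspace{.1cm}

{\it Step 3: finite rank deformation.} Choose a finite dimensional subspace $\Vv$, invariant under $R,\Sigma,S$, on which all their joint eigenvalues occur. Choose another one $\Vv'$, invariant under $R,\Sigma,P$, on which all joint eigenvalues of $(\Sigma,Q)$ occur. Both can be taken to meet each joint eigenspace of $R$ and $\Sigma$ in dimension two. So there is a path of unitaries $g_t$, commuting with $R$ and $\Sigma$ and with $g_t-\one$ of finite rank, such that $g_0=\one$ and $g_1\Vv'=\Vv$. Put $P_t=g_tPg_t^*$.

By Lemma~\ref{lem-finite}, each $\IM(P_t)$ is non-empty and path connected. Moreover, $\IM(P_1)$ contains a unitary equal to $\one$ on $\Vv$: first modify $F$ by finite rank so that it is $\one$ on $\Vv$, and then apply the lemma on $\Vv^\perp$. An element of $\IM(P_t)$ also lies in $\IM(P_{t'})$ for $t'$ close to $t$. By compactness of $[0,1]$, the required path is obtained by moving the projection and the unitary alternately, finitely many times. \eop

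The next proof uses Voiculescu's theorem \cite{Voi} in the real form due to Kasparov \cite{Kas}. Let $\Aa$ be a separable unital real C$^*$-algebra on a separable real Hilbert space, and let $\rho$ be a unital representation on a separable space which vanishes on the compact operators in $\Aa$. Then there are orthogonal maps $W_n$ with $\|W_n^*(A\oplus\rho(A))W_n-A\|\to0$ for all $A\in\Aa$.

\vspace{.2cm}

\noindent{\bf Proof} of Proposition~\ref{prop-absorb}. Regard $\Hh$ as a real Hilbert space. Let $\Aa$ be generated by $\imath,\Theta,R,\Sigma,S$ and all operators of the family $z$. Let $\rho$ be an infinite multiple of a faithful representation of $\Aa$ modulo its compact operators. Then $y=\rho(z)$ is a family in $\XM_0^\circ$ with invertible $T$, and $y\cong y^\infty$.

Average $W_n$ over the finite group generated by $\imath,\Theta,R,\Sigma,S$ and take the polar part. For large $n$ the result intertwines these operators exactly. Then $W_n^*(z\oplus y)W_n$ converges to $z$, uniformly on $B$. Hence $z\sim z\oplus y$.

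Let $y_0$ be the value of $y$ at a base point. If $B$ is a sphere, choose families $y_+,y_-$ homotopic to $y$ which are equal to $y_0$ on the lower and on the upper closed hemisphere, respectively. Then $y\cong y\oplus y\sim y_+\oplus y_-$. Over the lower hemisphere, exchange the two summands by a rotation in ${\rm SO}(2)$. This fixes the value $y_0\oplus y_0$ on the equator, so it is a homotopy. It leads to a family $y''\oplus y_0$.

Thus in all cases $z$ is homotopic to a family with the constant summand $y_0$. By Lemma~\ref{lem-create}, $z\sim z'\oplus o$ for some admissible $z'$. Hence $z\oplus o\sim z'\oplus o\oplus o\sim z$. \eop

\subsection{Removing the symmetry operator $S$}

Together with Propositions~\ref{prop-relaxed} and~\ref{prop-rigid}, the next result completes the proof of Theorem~\ref{theo-main}.

\begin{proposi}
\label{prop-remove}
The inclusion $\XM_0^\circ\to\XM_0'$ is a weak equivalence.
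\end{proposi}

\pf The target is equivalent to a loop space, so its fundamental groups act trivially. It therefore suffices to prove bijectivity on free homotopy classes of families.

For odd $j$, let $(r,s)$ be a joint eigenvalue of $(R,S)$ which occurs on every eigenspace of $\Sigma$. For even $j$, mixing provides eigenvalues $s$ of $S$ and $q$ of $Q$ each of which occurs on every eigenspace of $\Sigma$. Applying $\Theta$ shows the same for $(\overline{r},\overline{s})$, for $\overline{s}$ and, if $j=2,6$, for $-q$.

Put $\Ee=\Ker(R-r)$ for $j=1,5$ and $\Ee=\Hh$ otherwise. Define $\UM''\subset\UM'$ and $\XM_0''\subset\XM_0'$ by requiring $[S,F]=0$ only on $\Ee^\perp$. Then $\UM''$ is contractible, and $\XM_0''\to\XM_0'$ is a weak equivalence. Indeed, for $j=1,5$ the map $(P,F)\mapsto(P,F|_{\Ee^\perp})$ is a fibre bundle on $\XM_0'$. It is locally trivialized by conjugation and by $F\mapsto hF$ or $F\mapsto hF\,\Theta h^*\Theta^{-1}$, with unitaries $h$ commuting with $Q$ and $R$. Its base is contractible, and $\XM_0''$ is its restriction to a contractible subspace.

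\vspace{.1cm}

{\it An auxiliary pairing.} Let ${\bf s}$ be a real unitary on $\ell^2$ with spectrum $\{s,\overline{s}\}$, and fix $Q_0$ from $\PM_0$. Extend $\Theta$ and $\Sigma$ to $\Ll=\Hh\otimes\ell^2\otimes\CM^2$. For $F\in\UM''$ define a pairing $u(F)$ on $\Ll$ as follows, with identity factors suppressed:
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$j$ & $R_\Ll$ & $S_\Ll$ & $Q_\Ll$ & $F_\Ll$\\
\hline
$0,4$ & $\one$ & ${\bf s}$ & $q$ & $F$\\
$2,6$ & $\one$ & ${\bf s}$ & $\sigma_2$ & $F$\\
$3$ & $R\sigma_3$ & $(s/r)R\sigma_3$ & $\sigma_1$ & $F$\\
$7$ & $R\sigma_3$ & $s$ & $\sigma_1$ & $F$\\
$1,5$ & $R$ & ${\bf s}$ on $\Ee$, $\;S$ on $\Ee^\perp$ & $Q_0$ & $\diag(F,F^*)$ on $\Ee$, $\;f$ on $\Ee^\perp$\\
\hline
\end{tabular}
\end{center}
Here $f=\imath\sigma_2$ in the real and $f=\imath\sigma_1$ in the symmetric case. In the first four rows $F_\Ll$ and $Q_\Ll$ commute. In the last one, the compression of $F_\Ll$ is unitarily equivalent to $\frac12(\diag(F,F^*)+f)$, which is a non-zero multiple of a unitary. So $u(F)$ is a pairing, and it is admissible by the choice of $r,s,q$. Every family $u(F_x)$ is homotopic to the constant one with $F_\Ll=\one$. For this, contract $F_x$ in $\UM''$ and then deform $f$ along $e^{tf}$, $t\in[0,\frac\pi2]$.

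Regard $\Ee\otimes\ell^2$ as a subspace of $\Ll$ by means of the first basis vector of $\CM^2$. There $F_\Ll=F\otimes\one$ and $R_\Ll=R\otimes\one$. Let $S_1$ be the restriction of $S_\Ll$ to this subspace. If $F\in\UM$, one may replace $S_1$ by $S\otimes\one$. This gives a second admissible pairing $u_2(F)$. Its families are also homotopic to the constant one with $F_\Ll=\one$, because $\UM$ is contractible.

\vspace{.1cm}

{\it The inverse map.} Let $z=(P,F)\in\XM_0''$. The Hilbert space of $z\oplus u(F)$ contains $\Ee\otimes(\CM\oplus\ell^2)$, on which the unitary is $F\otimes\one$. Fix a real unitary $\CM\oplus\ell^2\to\ell^2$ and use it to transport $S_1$ to an operator $\widetilde{S}_1$ on this subspace. Take $\widetilde{S}_1$ as the symmetry operator there, and keep $S$ and $S_\Ll$ on the complement. The resulting operator commutes with $F\oplus F_\Ll$. So one obtains an admissible pairing $\widetilde{z}$, and a continuous map
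$$
\Phi:\XM_0''\to\XM_0^\circ\;,\qquad\Phi(z)\;=\;\widetilde{z}\oplus o\;.
$$
In $\XM_0'$, where $S$ is forgotten, $\Phi(z)=z\oplus u(F)\oplus o\sim z\oplus o$ for all families. Adding $o$ is bijective on homotopy classes in $\XM_0'$ by Proposition~\ref{prop-relaxed}. This proves surjectivity.

For injectivity let $z$ be a family in $\XM_0^\circ$, and compare
$$
z\oplus u(F)\oplus u_2(F)\oplus o\;\sim\;z\oplus o\qquad\mbox{and}\qquad\widetilde{z}\oplus u_2(F)\oplus o\;\sim\;\Phi(z)\;.
$$
The left-hand sides consist of the same projections and unitaries on the same Hilbert space. Their symmetry operators differ only on $\Ee\otimes(\CM\oplus\ell^2\oplus\ell^2)$, where they are
$$
S\oplus S_1\oplus(S\otimes\one)\qquad\mbox{and}\qquad\widetilde{S}_1\oplus(S\otimes\one)\;.
$$
These two operators are conjugate by $\one\otimes O$, where the real unitary $O$ absorbs the first summand into the third. Join $O$ to $\one$ by a path of real unitaries $O_t$. Extended by the identity, $\one\otimes O_t$ commutes with $\Theta,R,\Sigma$ and with the unitaries of the family. Conjugating the projections by this path is therefore a homotopy of pairings from one left-hand side to a unitary conjugate of the other. By Proposition~\ref{prop-absorb}, $\Phi(z)\sim z\oplus o\sim z$, which proves injectivity. \eop

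\section{Vanishing index pairings}
\label{sec-vanish}

\noindent{\bf Proof} of Theorem~\ref{theo-vanish}. For $j-d\equiv3,5\bmod8$ the kernel of $T$ is always even dimensional \cite[Section~2.2.6]{GS}.

For $j-d\equiv7$, let $F_1$ and $F_2$ be the restrictions of $F$ to the eigenspaces of $R$. The compression $PFP$ is unitarily equivalent to $\frac12F_1(\one+W)$ with the unitary $W=F_1^*QF_2Q$. Replace $F$ by $Fe^{\imath\epsilon R}$ for $j=1,5$ and by $Fe^{\epsilon R}$ for $j=3,7$. This preserves \eqref{eq-F} and multiplies $W$ by $e^{\pm2\imath\epsilon}$. As $-1$ is not in the essential spectrum of $W$, the operator $T$ is invertible for small $\epsilon\neq0$.

For $(j,d)=(0,2)$, $(2,4)$ and $(6,8)$, the space $\UM$ is connected and $m=0$. Case (ii) of Theorem~\ref{theo-main} cannot occur for $(6,8)$, and in the other two classes $\DM=\FM_6\times\FM_6$. Hence $\XM_0$ is connected, and it contains $(P,\one)$.

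There remains $(j,d)=(4,6)$. If $S=\pm\Sigma$, then $T=T_+\oplus\Theta T_+^*\Theta^{-1}$ with respect to the eigenspaces of $S$. So $\Ind_2(T)=\Ind(T_+)\bmod2$ is a homotopy invariant. As $T_+$ is an arbitrary pairing without symmetries, both values occur if $P$ has infinite rank and corank.

Let $S\neq\pm\Sigma$, and assume $P\neq0,\one$, since otherwise $T$ is invertible. There are unit vectors $x,y\in\Ker(S-\imath)$ with $\Sigma x=\imath x$ and $\Sigma y=-\imath y$. Let $\Vv$ be the span of $x,y,\Theta x,\Theta y$. The restrictions of $P$ to $\Ker(\Sigma-\imath)$ and of $F$ to $\Ker(S-\imath)$ can be chosen freely and determine the pairing. So finite rank deformations lead to a pairing which is reduced by $\Vv$, and in which $\Ran(P)\cap\Vv$ is spanned by $v$ and $\Theta v$, where
$$
v\;=\;\cos(\tfrac\pi8)\,x+\sin(\tfrac\pi8)\,\Theta y\;.
$$
The restriction of $F$ to the span of $x$ and $y$ can now be moved through all of ${\rm U}(2)$. At $\one$, the subspace $\Vv$ contributes nothing to $\Ker(T)$. At $\frac{1}{\sqrt2}(\sigma_1+\sigma_3)$, the matrix of $PFP$ in the basis $v,\Theta v$ is $\frac12(\one+\sigma_1)$, so $\Vv$ contributes one dimension. One of these two choices gives $\Ind_2(T)=0$. \eop

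\end{document}
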